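\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Row}{{\rm Row}}
\newcommand{\Rk}{{\rm Rk}}

\title{The decoding radius of a rank error-correcting pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez-Pe\~nas and Pellikaan proved that a rank error-correcting pair $(\cA,\cB)$ corrects $t$ errors under four conditions, one of which is that the dual of $\cB$ has minimum distance greater than $t$. We remove this restriction. We attach a slope to a pair and give a deterministic polynomial-time decoder for every slope. In particular, if $\cA\subseteq\F_q^{m\times n}$ has dimension $mk$ and $\cB$ has dual distance $b+1$, with $k>b$, then the radius grows from $b$ to the largest integer below $bn/(n-k+b)$. We then show that the general theorem is optimal: correcting a single further error is NP-hard under randomized reductions, even if the designed distance of the pair is arbitrarily large. Finally, we decode interleaved codes with an arbitrary constituent code when the rank of the error exceeds the interleaving order.
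\end{abstract}

\section{Introduction}

An error-correcting pair, in the sense of Pellikaan \cite{pellikaan} and K\"otter \cite{kotter}, turns a multiplicative relation between three linear codes into a decoder for one of them. Mart\'inez-Pe\~nas and Pellikaan \cite{MP} carried the method over to the rank metric. They call $(\cA,\cB)$ a $t$-rank error-correcting pair ($t$-RECP) of type II for $\cC$ if $\cA,\cC\subseteq\F_q^{m\times n}$ and $\cB\subseteq\F_q^{m\times m}$ are linear and
\begin{equation}\label{old}
\cB\cA\subseteq\cC^*,\qquad \dim(\cA)>mt,\qquad d_R(\cB^*)>t,\qquad d_R(\cA)+d_R(\cC)>n.
\end{equation}
Their main result \cite[Theorem 2]{MP} is that $\cC$ then corrects $t$ errors in polynomial time. Their pairs of type I, for codes linear over $\F_{q^m}$, are a particular case \cite[Theorem 3]{MP}.

These pairs were later adapted to arbitrary Galois extensions and applied to rank-metric Reed-Muller codes \cite{ACLN}. Larger radii have been obtained by using more structure than a pair provides: Couvreur and Pratihar \cite{CP} treat those Reed-Muller codes, Mu\~noz \cite{munoz} treats skew cyclic codes, and Couvreur and Panaccione \cite{PELP} use powers of the received word in the Hamming metric. For a general pair, we know of no decoder that goes beyond the condition $d_R(\cB^*)>t$.

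However, a pair may guarantee a much larger minimum distance. If $d_R(\cA^*)>a$ and $d_R(\cB^*)>b$, then $d_R(\cC)\geq a+b$ by \cite[Proposition 7]{MP}, whereas (\ref{old}) never allows more than $d_R(\cB^*)-1$ errors. One would like to know how many errors a given pair can correct, and whether half of this designed distance can be reached. We improve the radius, and we prove that half of the designed distance is out of reach unless ${\rm NP}={\rm RP}$.

When $d_R(\cB^*)\leq t$, the kernel computed by the classical algorithm contains matrices that do not locate the error. We show that the error support is nevertheless contained in a canonical subspace on which this kernel has unusually small dimension. That subspace is a step of a Harder-Narasimhan filtration, a notion brought to coding theory by Randriambololona \cite{randriam}, and it can be computed with the noncommutative rank algorithm of Ivanyos, Qiao and Subrahmanyam \cite{IQS}. A similar density principle underlies the subspace recovery algorithm of Hardt and Moitra \cite{HM}.

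Regarding hardness, general decoding in the rank metric is NP-hard under randomized \cite{GZ} and deterministic \cite{gaborit,GJV} reductions. Kudria and Luo \cite{KL} recently proved randomized NP-hardness below half the minimum Hamming distance. In these results the decoder is not handed a pair for slightly fewer errors, which is the situation that we need. Our reduction starts from the moment matrices of Guruswami, Ren and Tang \cite{GRT}.

The paper is arranged as follows. In Section 3, we define pairs of arbitrary slope and prove the decoding theorem (Theorem \ref{main}). In Section 4, we deduce that the second and third conditions in (\ref{old}) may be replaced, for any $1\leq b\leq t$, by
$$ \dim(\cA)>m\left(n-\frac{b(n-t)}{t}\right)\quad\textrm{and}\quad d_R(\cB^*)>b. $$
The case $b=t$ is the theorem of \cite{MP}. In Section 5, we prove that the radius in Theorem \ref{main} cannot be increased by one unless ${\rm NP}={\rm RP}$ (Theorem \ref{hard} and Corollary \ref{optimal}). In Section 6, we apply the decoder to interleaved codes and extend the algorithm of Puchinger, Renner and Wachter-Zeh \cite{PRW}.

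\section{Preliminaries}

Matrix codes are $\F_q$-linear. We write $d_R$ for the minimum rank distance and $\cD^*$ for the dual of $\cD$ with respect to $\langle C,D\rangle={\rm Tr}(CD^T)$. The space $\cB\cA$ is spanned by the products $BA$, with $B\in\cB$ and $A\in\cA$, and $\cB^T$ is the code of transposes. For a subspace $V\subseteq\F_q^n$, we denote by $G_V$ a matrix whose rows form a basis of $V$, and by $V_F$ the span of $V$ over an extension field $F$.

Given $\cD\subseteq\F_q^{l\times n}$, define
$$ \cD(V)=\{D\in\cD\mid DG_V^T=0\},\qquad \rho_\cD(V)=\dim(\cD G_V^T)=\dim(\cD)-\dim(\cD(V)). $$
The function $\rho_\cD$ is nondecreasing. A matrix $Z$ is orthogonal to $\cD G_V^T$ if, and only if, $ZG_V\in\cD^*$. Hence
\begin{equation}\label{dual}
\rho_\cD(V)=l\dim(V)-\dim\{Y\in\cD^*\mid\Row(Y)\subseteq V\}.
\end{equation}
We will use the following two consequences of these formulas:
\begin{align}
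d_R(\cD^*)>b\quad&\Longrightarrow\quad\rho_\cD(V)\geq l\min\{\dim(V),b\},\label{small}\\
\dim(V)>n-d_R(\cD)\quad&\Longrightarrow\quad\rho_\cD(V)=\dim(\cD).\label{large}
\end{align}

Let $M,M':\F_{q^l}^n\to\F_q^{l\times n}$ be the expansions in two dual bases of $\F_{q^l}$ over $\F_q$. Then $M(\mathbf{x}P)=M(\mathbf{x})P$ for every matrix $P$ over $\F_q$. If $\cE\subseteq\F_{q^l}^n$ is $\F_{q^l}$-linear, then $M(\cE)^*=M'(\cE^\perp)$ by \cite[Theorem 21]{ravagnani}, and
\begin{equation}\label{ext}
\rho_{M(\cE)}(V)=l\dim(\cE G_V^T),\qquad \rho_{M(\cE)^*}(V)=l\left(\dim(V)-\dim(\cE\cap V_{\F_{q^l}})\right),
\end{equation}
where the dimensions involving $\cE$ are taken over $\F_{q^l}$.

We conclude with the two external results on which our proofs rely. For a space $\cS$ of linear maps, let $\cS W$ be the span of the images of a subspace $W$ under the elements of $\cS$.

\begin{lemma}[{\cite[Theorem 1.5 and Corollary 1.7]{IQS}}]\label{iqs}
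Given a basis of a space $\cS$ of square matrices over a finite field, a subspace $W$ that maximizes $\dim(W)-\dim(\cS W)$ can be found in deterministic polynomial time.
\end{lemma}

The same holds for rectangular matrices. Adding zero rows changes nothing, and after adding zero columns, a maximizer projects onto a maximizer of the original problem.

\begin{lemma}[\cite{VV}]\label{vv}
Assume that a randomized polynomial-time algorithm finds, with probability bounded away from zero, the satisfying assignment of every 3-CNF formula that has exactly one. Then ${\rm NP}={\rm RP}$.
\end{lemma}

\section{Rank error-correcting pairs of arbitrary slope}

Fix codes $\cA\subseteq\F_q^{l\times n}$, $\cB\subseteq\F_q^{m\times l}$ and $\cC\subseteq\F_q^{m\times n}$. The setting of \cite{MP} is $l=m$. Fix also a positive integer $t$ and a rational number $0<\theta\leq l$, and put $\lambda=l-\theta$.

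\subsection{Locating the error}

Given a received word $R\in\F_q^{m\times n}$, define as in \cite{MP} the kernel
$$ \cK=\{A\in\cA\mid\langle BA,R\rangle=0,\ \forall B\in\cB\}. $$
If $\cB\cA\subseteq\cC^*$, then $\cK$ depends only on the coset $R+\cC$. For subspaces $U\subseteq\F_q^n$, define
$$ h(U)=\rho_\cK(U)-\lambda\dim(U). $$
We say that $U$ is \emph{extremal} if it minimizes $h$ and has the largest dimension among the minimizers. The next lemma is a case of the known reduction from quiver representations to noncommutative rank (see \cite{cheng}). We include the proof, since we work over finite fields.

\begin{lemma}\label{compute}
Given a basis of $\cK$, an extremal subspace can be computed in deterministic time polynomial in $l$, $n$, $\log q$ and the denominator of $\lambda$.
\end{lemma}
\begin{proof}
If $\cK=0$, then $\F_q^n$ is extremal. Otherwise let $K_1,\ldots,K_r$ be the basis. For $1\leq i\leq l$, let $S_i\in\F_q^{r\times n}$ have as its $j$-th row the $i$-th row of $K_j$, and let $\cS$ be the span of the $S_i$. The orthogonal complement of $\cS U\subseteq\F_q^r$ consists of the coordinate vectors of the elements of $\cK(U)$. Hence $\dim(\cS U)=\rho_\cK(U)$.

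Write $\lambda=u/w$ with integers $u\geq0$ and $w\geq1$. Put $x=u(n+1)+1$ and $y=w(n+1)$, and let
$$ g(U)=x\dim(U)-y\rho_\cK(U)=\dim(U)-yh(U). $$
Since $yh(U)$ is a multiple of $n+1$, the maximizers of $g$ are the extremal subspaces.

Consider $\cS'=\cS\otimes\F_q^{y\times x}$, acting on $\F_q^n\otimes\F_q^x$. Given a subspace $W$ of the latter, let $U$ be the smallest subspace with $W\subseteq U\otimes\F_q^x$. Then $\cS'W=(\cS U)\otimes\F_q^y$. Therefore $\dim(W)-\dim(\cS'W)\leq g(U)$, with equality if $W=U\otimes\F_q^x$. It follows that the subspace $W$ given by Lemma \ref{iqs} for $\cS'$ yields a maximizer $U$ of $g$.
\end{proof}

Extremal subspaces contain the support of the error, and $\cA$ is small on them:

\begin{proposition}\label{locate}
Assume that $\cB\cA\subseteq\cC^*$ and $R=C+E$, with $C\in\cC$ and $\Rk(E)\leq t$. Assume also that $\rho_{\cB^T}(X)\geq\theta\dim(X)$ for every subspace $X$ of the column space of $E$. Then every extremal subspace $U$ satisfies:
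\begin{enumerate}
\item $\Row(E)\subseteq U$.
\item $\rho_\cA(U)\leq\theta t+\lambda\dim(U)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L=\Row(E)$. We may replace $R$ by $E$ in the definition of $\cK$.
\begin{enumerate}
\item Let the rows of $G_2$ be a basis of $U\cap L$, and complete them to a basis of $L$ with the $r$ rows of a matrix $G_1$. Thus $r=\dim(U+L)-\dim(U)$. Write $E=H_1^TG_1+H_2^TG_2$. The rows of $H_1$ and $H_2$ together form a basis of the column space of $E$.

Take $A\in\cK(U)$. Then $AG_2^T=0$, and so for all $B\in\cB$,
$$ 0=\langle BA,E\rangle={\rm Tr}(BAG_1^TH_1)=\langle AG_1^T,B^TH_1^T\rangle. $$
The matrices $B^TH_1^T$ form a subspace of $\F_q^{l\times r}$ of dimension $\rho_{\cB^T}(\Row(H_1))\geq\theta r$. Hence the map $A\mapsto AG_1^T$ on $\cK(U)$ has rank at most $lr-\theta r=\lambda r$. Its kernel is $\cK(U+L)$, and therefore
$$ \rho_\cK(U+L)-\rho_\cK(U)\leq\lambda r. $$
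This says that $h(U+L)\leq h(U)$. Since $U$ is extremal, $U+L=U$.

\item If $V\supseteq L$, then every $A\in\cA(V)$ satisfies $AE^T=0$ and so lies in $\cK$. Hence $\cK(V)=\cA(V)$, and $\rho_\cA(V)-\rho_\cK(V)=\dim(\cA)-\dim(\cK)$. This applies to both $V=U$ and $V=L$. The inequality $h(U)\leq h(L)$ then becomes
$$ \rho_\cA(U)-\lambda\dim(U)\leq\rho_\cA(L)-\lambda\dim(L)\leq(l-\lambda)\dim(L)\leq\theta t. \qedhere $$
\end{enumerate}
\end{proof}

\subsection{The decoding algorithm}

\begin{definition}\label{def}
We call $(\cA,\cB)$ a \emph{$t$-RECP of slope $\theta$} for $\cC$ if:
\begin{enumerate}
\item $\cB\cA\subseteq\cC^*$.
\item $\rho_{\cB^T}(X)\geq\theta\dim(X)$, for all $X\subseteq\F_q^m$ with $\dim(X)\leq t$.
\item $\rho_\cA(V)>\theta t+(l-\theta)\dim(V)$, for all $V\subseteq\F_q^n$ that contain the row space of a nonzero codeword of $\cC$.
\end{enumerate}
\end{definition}

By (\ref{dual}), the inequality in the third condition is equivalent to
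\begin{equation}\label{third}
\dim\{Y\in\cA^*\mid\Row(Y)\subseteq V\}<\theta(\dim(V)-t).
\end{equation}
By (\ref{small}), the second condition holds with $\theta=lb/t$ whenever $d_R(\cB^*)>b$ and $1\leq b\leq t$.

\begin{theorem}\label{main}
Let $(\cA,\cB)$ be a $t$-RECP of slope $\theta$ for $\cC$. Then $d_R(\cC)\geq2t+1$. Moreover, given bases of the three codes, every error of rank at most $t$ can be corrected deterministically, in time polynomial in $l$, $m$, $n$, $\log q$ and the denominator of $\theta$.
\end{theorem}
\begin{proof}
Let $R=C+E$, with $C\in\cC$ and $\Rk(E)\leq t$. Compute $\cK$ by solving a linear system, and then an extremal subspace $U$ by Lemma \ref{compute}. By Proposition \ref{locate}, item 2, and the third condition, $U$ contains the row space of no nonzero codeword. By item 1, $\Row(R-C)\subseteq U$. Hence $C$ is the only solution $Z\in\cC$ of $\Row(R-Z)\subseteq U$. This is a linear system in $Z$, and solving it finishes the algorithm.

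A codeword of rank at most $2t$ can be written as $E-E'$, with $E$ and $E'$ of rank at most $t$. These two errors give the same $\cK$, so one extremal subspace $U$ contains both row spaces. It then contains $\Row(E-E')$, and thus $E=E'$.
\end{proof}

\begin{remark}\label{pererror}
To correct a particular error $E$, the second condition is only needed for subspaces of the column space of $E$. Observe also that, for $\theta=l$, the extremal subspace is the common kernel of the matrices in $\cK$, and Gaussian elimination suffices. For smaller slopes we have made no attempt to optimize the degree of the running time.
\end{remark}

\section{The connection with RECPs of type II}

We now express Theorem \ref{main} in terms of dimensions and minimum distances.

\begin{corollary}\label{four}
Let $1\leq b\leq t$ be integers and assume that
$$ \cB\cA\subseteq\cC^*,\quad \dim(\cA)>l\left(n-\frac{b(n-t)}{t}\right),\quad d_R(\cB^*)>b,\quad d_R(\cA)+d_R(\cC)>n. $$
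Then $(\cA,\cB)$ is a $t$-RECP of slope $lb/t$ for $\cC$. In particular, $\cC$ corrects $t$ errors in deterministic polynomial time.
\end{corollary}
\begin{proof}
Only the third condition needs a proof. If $V$ contains the row space of a nonzero codeword, then $\dim(V)>n-d_R(\cA)$. By (\ref{large}), with $\theta=lb/t$,
$$ \rho_\cA(V)=\dim(\cA)>\theta t+(l-\theta)n\geq\theta t+(l-\theta)\dim(V). \qedhere $$
\end{proof}

For $l=m$ and $b=t$, these hypotheses are (\ref{old}). In general, if $\dim(\cA)=lk$, then the hypothesis on the dimension reads
$$ t<\frac{bn}{n-k+b}. $$
If $k>b$ and $d_R(\cB^*)=b+1$, then (\ref{old}) gives radius $b$ for the same pair. The radius is thus multiplied by $n/(n-k+b)$, up to rounding, and this factor is unbounded (see Example \ref{mrd}).

The bound $d_R(\cC)\geq a+b$ also comes with a decoder, with no hypothesis on $d_R(\cA)$:

\begin{corollary}
Assume that $l=m$, $\cB\cA\subseteq\cC^*$, $d_R(\cA^*)>a$ and $d_R(\cB^*)>b$, where $1\leq b<a\leq n$. If $b\leq t<bn/(n-a+b)$, then $(\cA,\cB)$ is a $t$-RECP of slope $lb/t$ for $\cC$.
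\end{corollary}
\begin{proof}
The bound on $t$ implies $t<n$ and is equivalent to $a>b+(1-b/t)n$. In particular $a>t$. Let $V$ contain the row space of a nonzero codeword and put $v=\dim(V)$. By \cite[Proposition 7]{MP}, $v\geq a+b>a$. Hence (\ref{small}) gives $\rho_\cA(V)\geq la>lb+l(1-b/t)v$.
\end{proof}

The hypothesis on $\dim(\cA)$ is exactly what is needed to locate errors:

\begin{proposition}\label{sharp}
Let $1\leq b\leq t$ and $l=m=n=rt$, with $r\geq2$. There exist codes with
$$ \cB\cA\subseteq\cC^*,\quad\dim(\cA)=l\left(n-\frac{b(n-t)}{t}\right),\quad d_R(\cB^*)>b,\quad d_R(\cC)=2t, $$
such that some coset of $\cC$ contains errors of rank $t$ whose row spaces span $\F_q^n$. If $r=2$, then also $d_R(\cA)+d_R(\cC)>n$.
\end{proposition}
\begin{proof}
Split the coordinates into $r$ blocks of size $t$, and let $E_i$ be the diagonal projection onto the $i$-th block. Let $\cC$ be spanned by the matrices $E_i-E_1$. It has dimension $r-1$ and minimum distance $2t$, and all the $E_i$ lie in one coset. Let $\cB$ be a Gabidulin code of dimension $nb$ over $\F_q$, so that $d_R(\cB^*)=b+1$. Then $(\cB^T\cC)^*$ has dimension at least $n^2-(r-1)nb$, which is the stated value. Take for $\cA$ a subspace of that dimension. The relation $\langle BA,C\rangle=\langle A,B^TC\rangle$ gives $\cB\cA\subseteq\cC^*$. If $r=2$, then $d_R(\cC)=n$.
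\end{proof}

\section{Optimality of the decoding radius}

Proposition \ref{sharp} concerns codes of small distance. In this section we show that a large distance does not help: one error beyond the radius of Theorem \ref{main}, decoding is NP-hard.

\subsection{Errors of rank one}

The construction in the next lemma, and the flat extension argument in its proof, are those of Guruswami, Ren and Tang \cite{GRT}. We need the variant for formulas with a unique solution. Kudria and Luo \cite{KL} treat unique solutions in a similar way, using symmetric tensors.

\begin{lemma}\label{moment}
Fix $q$ and an integer $\delta\geq3$. Given a 3-CNF formula with exactly one satisfying assignment $z$, one can compute in polynomial time matrices $N_0,\ldots,N_k\in\F_q^{s\times s}$, with $k\geq1$, such that the following hold for $N(f)=\sum_{i=1}^kf_iN_i$:
\begin{enumerate}
\item $\Rk(N(f))\geq\delta$, for every field $F\supseteq\F_q$ and every nonzero $f\in F^k$.
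\item For some $f^*\in\F_q^k$, the matrix $N_0+N(f^*)$ has rank one and displays $z$ in known positions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_j$ be the space of polynomials of degree at most $j$ in the variables $x_i$ of the formula, modulo the relations $x_i^2=x_i$. Each clause gives some $p\in P_3$ whose Boolean zeros are the assignments that satisfy it. Let $Y$ be the space of linear forms $y$ on $P_{4\delta}$ such that $y(pg)=0$ for all these $p$ and all $g\in P_{2\delta}$. Let $H(y)$ be the matrix of the bilinear form $(g,g')\mapsto y(gg')$ in the monomial basis of $P_{2\delta}$.

Choose $y_0\in Y$ with $y_0(1)=1$ and a basis $y_1,\ldots,y_k$ of $\{y\in Y\mid y(1)=0\}$. Put $N_i=H(y_i)$. Evaluation at $z$ belongs to $Y$, and its matrix has rank one and contains the entries $z_i$. This proves item 2. If $k=0$, we enlarge $N_0$ with zeros and add $N_1={\rm diag}(0,I_\delta)$.

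For item 1, extend scalars to $F$ and suppose that $y\neq0$, $y(1)=0$ and $\Rk(H(y))<\delta$. Let $x^S$ be a monomial of least degree $e\geq1$ with $y(x^S)\neq0$. Consider the rows $x^T$ and the columns $x^{S\setminus T}$, where $T\subseteq S$ has $\lfloor e/2\rfloor$ elements. They form a nonsingular diagonal submatrix of size $\binom{e}{\lfloor e/2\rfloor}\geq e$. Hence $e<\delta$. The ranks $r_j$ of the form on $P_j$ therefore satisfy
$$ 1\leq r_\delta\leq r_{\delta+1}\leq\cdots\leq r_{2\delta}<\delta, $$
and so $r_j=r_{j+1}$ for some $\delta\leq j<2\delta$.

Let $Q\neq0$ be the quotient of $P_{j+1}$ by the radical of the form, and denote the induced nondegenerate form by $(\ ,\ )$. Since $r_j=r_{j+1}$, the space $P_j$ maps onto $Q$. For $g,g'\in P_j$ we have $([x_ig],[g'])=([g],[x_ig'])$. Thus $X_i[g]=[x_ig]$, for $g\in P_j$, defines a self-adjoint operator on $Q$. Moreover
$$ (X_iX_{i'}[g],[g'])=y(x_ix_{i'}gg'), $$
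which shows that the $X_i$ are commuting idempotents. By induction on the degree, $[g]=g(X)[1]$ for $g\in P_j$, so $[1]$ generates $Q$ under the $X_i$.

For each clause we have $[p]=0$, and hence $p(X)=0$. Every joint eigenvalue of the $X_i$ is then a satisfying assignment, and so equals $z$. It follows that the $X_i$ are scalars and that $[1]$ spans $Q$. Nondegeneracy gives $y(1)=([1],[1])\neq0$, a contradiction.
\end{proof}

\subsection{Adding a pair to a hard instance}

Fix integers $c\geq1$ and $\Delta\geq4$. Given $1\leq b\leq t$, put $e=\lceil t/c\rceil$ and $D=\Delta t$. Apply Lemma \ref{moment} with $\delta=c\Delta$, replace each $N_i$ by $N_i\otimes I_e$, and write again $s$ for the size. Now $\Rk(N(f))\geq D$ for $f\neq0$, over any extension field, and $\Rk(N_0+N(f^*))=e$. Put $m=t+s$ and $n=tk+s$, and define the $m\times n$ matrices
\begin{equation}\label{instance}
C(f)=\begin{pmatrix}I_t\otimes f&0\\0&N(f)\end{pmatrix},\qquad R=\begin{pmatrix}0&0\\0&N_0\end{pmatrix},
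\end{equation}
where $f$ is a row vector. Let $\cC=\{C(f)\mid f\in\F_q^k\}$. Then $d_R(\cC)\geq t+D$, and $E=R+C(f^*)$ has rank at most $t+e$.

The upper block costs only $t$ errors, and it is long enough to make room for a pair. The next lemma makes this precise.

\begin{lemma}\label{generic}
Let $\Xi$ be a $b\times m$ matrix of independent indeterminates with rows $\xi_1,\ldots,\xi_b$, and let $F=\F_q(\Xi)$. For $\beta=(\beta_1,\ldots,\beta_b)\in(F^k)^b$, put $w(\beta)=\sum_i\xi_iC(\beta_i)$. Then, for every subspace $V\subseteq\F_q^n$,
$$ \dim\{\beta\mid w(\beta)\in V_F\}\leq\frac bt\max\{0,\dim(V)-D\}. $$
\end{lemma}
\begin{proof}
Split $\Xi=(\Xi^0\mid\Xi')$ after the $t$-th column, and let $F_0=\F_q(\Xi^0)$. Then $w=(w^0\mid w')$, where
$$ w^0(\beta)=\sum_i\xi_i^0\otimes\beta_i,\qquad w'(\beta)=\sum_i\xi_i'N(\beta_i). $$
Let $W$ be the projection of $V$ onto the first $tk$ coordinates, and let $V'\subseteq\F_q^s$ be the kernel of this projection. Thus $\dim(V)=\dim(W)+\dim(V')$.

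We first bound the dimension of $P=\{\beta\in(F_0^k)^b\mid w^0(\beta)\in W_{F_0}\}$. Let $\cG$ be the row space of $\Xi^0$, which has dimension $b$. Arrange the $tk$ coordinates in $k$ blocks of length $t$, one for each coordinate of the $\beta_i$. Then $w^0$ is an isomorphism from $(F_0^k)^b$ onto $\cG^k$. Since $\cG$ is generic, every subspace $Y\subseteq\F_q^t$ satisfies
$$ \dim(\cG\cap Y_{F_0})=\max\{0,\dim(Y)+b-t\}\leq\frac bt\dim(Y). $$
Let $Y_j$ consist of the $j$-th blocks of those vectors of $W$ whose previous blocks vanish. Then $\sum_j\dim(Y_j)=\dim(W)$. Filtering $\cG^k\cap W_{F_0}$ in the same way, we obtain
\begin{equation}\label{P}
\dim(P)\leq\sum_j\dim(\cG\cap(Y_j)_{F_0})\leq\frac bt\dim(W).
\end{equation}

Next, there is an $\F_q$-linear map $\psi:W\to\F_q^s/V'$ such that $(x\mid y)\in V$ if, and only if, $x\in W$ and $y+V'=\psi(x)$. The space in the statement is therefore the kernel of $\Phi-\Psi:P_F\to F^s/V'_F$, where
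$$ \Phi(\beta)=w'(\beta)+V'_F,\qquad\Psi(\beta)=\psi(w^0(\beta)). $$
In bases defined over $F_0$, the entries of $\Phi$ are linear forms in $\Xi'$, and those of $\Psi$ lie in $F_0$. A nonzero minor of $\Phi$ is the top homogeneous part of the corresponding minor of $\Phi-\Psi$. Hence $\Rk(\Phi-\Psi)\geq\Rk(\Phi)$. If $\Phi$ is injective, we are done.

Otherwise take $\beta\neq0$ with $\Phi(\beta)=0$, and choose $i$ with $\beta_i\neq0$. Let $\partial$ be the partial derivative with respect to the $j$-th entry of $\xi_i'$. It preserves $P_F$ and $V'_F$, since these spaces are defined over $F_0$. Differentiating the relation $w'(\beta)\in V'_F$, we see that the $j$-th row of $N(\beta_i)$ is congruent to $-w'(\partial\beta)$ modulo $V'_F$. So the image of $\Phi$ contains the classes of all the rows of $N(\beta_i)$, and
$$ \Rk(\Phi)\geq\max\{0,D-\dim(V')\}\geq\frac bt(D-\dim(V')). $$
Subtracting this from (\ref{P}) gives the bound.
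\end{proof}

\begin{theorem}\label{hard}
Fix $q$ and integers $c\geq1$ and $\Delta\geq4$. There is a randomized algorithm that takes a 3-CNF formula with exactly one satisfying assignment $z$ and integers $1\leq b\leq t$, and runs in time polynomial in $t$ and the size of the formula. With probability at least $1/2$, it outputs codes $\cA,\cC\subseteq\F_q^{l\times n}$ and $\cB\subseteq\F_q^{l\times l}$, and a matrix $R$, such that:
\begin{enumerate}
\item $(\cA,\cB)$ is a $t$-RECP of slope $lb/t$ for $\cC$.
\item $d_R(\cB^*)>b$, $d_R(\cA^*)>\Delta t$ and $d_R(\cC)\geq(\Delta+1)t$.
\item $R+\cC$ contains exactly one matrix of rank at most $t+\lceil t/c\rceil$, and this matrix displays $z$ in known positions.
\item If $b=t$, then $\cA$ is MRD of dimension $l\Delta t$, and $(\cA,\cB)$ is a $t$-RECP of type II for $\cC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\cC$ and $R$ as in (\ref{instance}). Item 3 holds because $d_R(\cC)\geq5t>2(t+e)$.

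Let $\nu=\max\{m,n\}\geq5$ and $l=2\nu^2$. Choose $G\in\F_{q^l}^{b\times m}$ uniformly at random. Let $\cG$ be its row space, and let $\cE\subseteq\F_{q^l}^n$ be the $\F_{q^l}$-span of the vectors $gC$, with $g\in\cG$ and $C\in\cC$. Define
$$ \cB=M(\cG)^T,\qquad\cA=M(\cE)^*. $$
For $B=M(g)^T$ we have $\langle BA,C\rangle=\langle A,M(gC)\rangle=0$. Hence $\cB\cA\subseteq\cC^*$.

For each $V\subseteq\F_q^n$, the condition $w(\beta)\in V_F$ is a linear system in $bk\leq\nu$ unknowns whose coefficients are linear in $\Xi$. Fix a nonzero minor of maximal size of this system. For each $X\subseteq\F_q^m$ of dimension $b$, consider also the nonzero polynomial $\det(\Xi G_X^T)$. These are at most $2q^{\nu^2}$ polynomials, each of degree at most $\nu$. By the Schwartz-Zippel lemma, none of them vanishes at $G$, except with probability at most $2\nu q^{-\nu^2}$. Assume that none does.

Then $\rho_{\cB^T}(X)=lb$ for all $X$ of dimension $b$, by (\ref{ext}), and so $d_R(\cB^*)>b$ by (\ref{dual}). Moreover, $\cE$ is the image of the specialization of $w$ at $G$. Lemma \ref{generic} thus gives, for all $V$,
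\begin{equation}\label{J}
\dim(\cE\cap V_{\F_{q^l}})\leq\frac bt\max\{0,\dim(V)-D\}.
\end{equation}
In particular, $d_R(\cA^*)=d_R(\cE)>D$. If $V$ contains the row space of a nonzero codeword of $\cC$, then $\dim(V)>D>t$, and (\ref{J}) implies (\ref{third}) with $\theta=lb/t$. This proves items 1 and 2.

Assume now that $b=t$. We replace $\cA=M'(\cE^\perp)$ by $M'(\cA_1)$, where $\cA_1$ is spanned over $\F_{q^l}$ by $D$ independent uniformly random vectors of $\cE^\perp$. If $\dim(V)=D$, then $\cE^\perp G_V^T=\F_{q^l}^D$ by (\ref{J}). The images of our vectors then form a uniformly random $D\times D$ matrix, which is singular with probability at most $\nu q^{-l}$. Except with probability at most $\nu q^{-\nu^2}$, the new code therefore satisfies $\dim(\cA)=lD=\rho_\cA(V)$ for all $V$ of dimension $D$. This gives $d_R(\cA)\geq n-D+1$, so $\cA$ is MRD, and $d_R(\cA^*)>D$ by (\ref{dual}). We have $\dim(\cA)>lt$ and $d_R(\cA)+d_R(\cC)>n$. Hence item 1 still holds, by Corollary \ref{four}.

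Finally, append $l-m$ zero rows to $R$ and to the codewords of $\cC$, and append $l-m$ arbitrary rows to the elements of $\cB$. The code $\cB^*$ only acquires zero rows. All of the above properties are preserved and $\cB$ becomes square, so (\ref{old}) holds if $b=t$. The total probability of failure is at most $3\nu q^{-\nu^2}<1/2$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{optimal}
Fix $q$, integers $1\leq b\leq t$ and an integer $a$, and assume that ${\rm NP}\neq{\rm RP}$. No randomized polynomial-time algorithm corrects $t+1$ errors for every code $\cC$ that is given together with a $t$-RECP of slope $lb/t$. This remains true under the promises $d_R(\cB^*)>b$, $d_R(\cA^*)>a$ and $d_R(\cC)\geq a+b$. If $b=t$, it remains true for $t$-RECPs of type II with $\cA$ MRD.
\end{corollary}
\begin{proof}
Apply Theorem \ref{hard} with $c=t$ and $\Delta=\max\{4,a\}$. Such an algorithm would recover $z$, and Lemma \ref{vv} applies.
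\end{proof}

Since $a$ is arbitrary, no fixed positive fraction of the designed distance $a+b$ can be corrected for all pairs. The same holds for the Roos bound \cite[Proposition 9]{MP}, which gives $d_R(\cC)\geq(\Delta+1)t$ for the pairs in item 4. When $t$ grows with the input, Theorem \ref{hard} rules out $(1+\varepsilon)t$ errors, rounded up, for every fixed $\varepsilon>0$. These statements concern general pairs, and they leave room for better decoders for special families such as those in \cite{CP,munoz}.

The reduction also applies to codes that are linear over the extension field:

\begin{corollary}
Fix $q$ and $d\geq5$. Unless ${\rm NP}={\rm RP}$, no randomized polynomial-time algorithm corrects errors of rank $2$ for all $\F_{q^l}$-linear codes of minimum rank distance at least $d$, where $l$ is part of the input.
\end{corollary}
\begin{proof}
Take $b=t=c=1$ and $\Delta=d$ in the proof of Theorem \ref{hard}, before the padding. Then $G$ is a single row $g$, and its entries are linearly independent over $\F_q$. We have $d_R(\cE)>d$, and the coset $gR+\cE$ contains the vector $gE$, of rank at most $2$. This vector determines $E$, and hence $z$.
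\end{proof}

\section{Some codes with a $t$-RECP of small slope}

Let $\cC_0\subseteq\F_{q^l}^n$ be any $\F_{q^l}$-linear code of dimension $k\geq1$ and minimum rank distance $d$. Its generalized rank weights are
$$ d_j=\min\{\dim(V)\mid V\subseteq\F_q^n,\ \dim(\cC_0\cap V_{\F_{q^l}})\geq j\},\qquad1\leq j\leq k. $$
They are strictly increasing, so $d_j\geq d+j-1$. The $s$-interleaved code $\cC$ consists of the $s\times n$ matrices over $\F_{q^l}$ with rows in $\cC_0$. We identify $\F_{q^l}^s$ with $\F_q^m$, where $m=ls$, so the rank of an error is the dimension over $\F_q$ of its column space.

We call an error of rank $t\geq s$ \emph{balanced} if every $\F_q$-subspace $X$ of its column space spans a space of dimension at least $(s/t)\dim(X)$ over $\F_{q^l}$.

\begin{theorem}\label{inter}
Let $s\leq t$ and assume that $t<sd_j/(j+s)$ for $1\leq j\leq k$. This holds in particular if
$$ t<\frac{s(d+k-1)}{k+s}. $$
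Then every balanced error of rank $t$ can be corrected in $\cC$ in deterministic polynomial time. If $s=1$, the same is true for every error of rank at most $t$. If $l\geq t+2$, a uniformly random error of rank $t$ is balanced with probability at least $1-16t\,q^{t+2-l}$.
\end{theorem}
\begin{proof}
The displayed inequality and $s\leq t$ force $d-1>s$. Then $(d+j-1)/(j+s)$ decreases with $j$, which proves the first claim.

Let $G\in\F_{q^l}^{s\times m}$ be the matrix of the identification $\F_q^m\to\F_{q^l}^s$, and let $\cG$ be its row space. Put $\cB=M(\cG)^T$, $\cA=M(\cC_0)^*$ and $\theta=ls/t$. Since $gC\in\cC_0$ for $g\in\cG$ and $C\in\cC$, we have $\cB\cA\subseteq\cC^*$. By (\ref{ext}), $\rho_{\cB^T}(X)$ is $l$ times the dimension of the span of $X$ over $\F_{q^l}$. So the second condition of Definition \ref{def} holds on the column space of a balanced error, and it holds in full if $s=1$.

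Let $V$ contain the row space of a nonzero codeword. Then $j=\dim(\cC_0\cap V_{\F_{q^l}})\geq1$ and $\dim(V)\geq d_j>t(j+s)/s$. This gives $lj<\theta(\dim(V)-t)$, which is (\ref{third}). We may now apply Theorem \ref{main} and Remark \ref{pererror}.

For the probability, let $H\in\F_{q^l}^{s\times t}$ be uniformly random. Call $H$ good if $HG_Y^T$ has rank at least $(s/t)\dim(Y)$ over $\F_{q^l}$, for all $Y\subseteq\F_q^t$. The columns of a good matrix are independent over $\F_q$, and an error is balanced when a basis of its column space forms a good matrix. It is thus enough to bound the probability that $H$ is not good.

Fix $1\leq x\leq t$, and put $j=\lceil sx/t\rceil-1$ and $\mu=(s-j)(x-j)\geq1$. There are at most $4q^{x(t-x)}$ subspaces $Y$ of dimension $x$. For each of them, a union bound over the $j$-dimensional subspaces of $\F_{q^l}^s$ shows that $HG_Y^T$ has rank at most $j$ with probability at most $4q^{-l\mu}$. We claim that $x(t-x)\leq(t+2)\mu$. If $s=t$, this is clear from $\mu=t-x+1$. If $s<t$, then $j<sx/t$ gives
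$$ \mu\geq\frac{s(t-x)}{t}\cdot\frac{x(t-s)}{t}\geq\frac{t-1}{t^2}\,x(t-x)\geq\frac{x(t-x)}{t+2}. $$
Each $x$ therefore contributes at most $16q^{(t+2-l)\mu}\leq16q^{t+2-l}$.
\end{proof}

For $s=t$, balanced errors are those of full rank over $\F_{q^l}$, and the displayed inequality becomes $t\leq d-2$. This is the guarantee of Puchinger, Renner and Wachter-Zeh \cite{PRW}, whose decoder adapts that of Metzner and Kapturowski and requires $t\leq s$. Theorem \ref{inter} has no such restriction.

\begin{example}\label{mrd}
Let $\cC_0$ be any MRD code, with $n\leq l$. Then $d+k-1=n$, and the radius is the largest integer below $sn/(k+s)$. For $k=s=n/3$, we correct almost all errors of rank $t$ for $n/3\leq t<n/2$ as $n$ grows, whereas \cite{PRW} stops at $n/3$.

For $s=1$, the pair above has $d_R(\cB^*)=2$, so (\ref{old}) allows one error, while Theorem \ref{main} corrects all errors of rank less than $n/(k+1)$. This is the range in which the linearization of Gaborit, Ruatta and Schrek \cite{GRS} is expected to succeed for random codes. Here it is a worst-case guarantee.
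\end{example}

One question is left open. Corollary \ref{optimal} shows that the radius is optimal under the hypotheses of Theorem \ref{main}, for all $b\leq t$, and under those of Corollary \ref{four} for $b=t$. Proposition \ref{sharp} settles Corollary \ref{four} for $n=2t$. For $b<t$ and larger $n$, we do not know whether the additional hypothesis $d_R(\cA)+d_R(\cC)>n$ can be used to correct more errors.

\end{document}
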